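\documentclass[floats,aps,amsfonts]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Using near-horizon inspirals to measure the multipole moments\\ of rapidly rotating massive black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Extreme-mass-ratio inspirals (EMRIs) observed by LISA will test whether the quadrupole moment of a massive compact object has the Kerr value $Q=-S^2/M$. Barack and Cutler forecast an accuracy of $10^{-4}$--$10^{-2}$ in $Q/M^3$, nearly independent of spin, and later post-Newtonian forecasts reach about $10^{-5}$. We replace the post-Newtonian quadrupole terms by vacuum perturbations of Kerr that are exact in the spin $a=S/M^2$, and follow quasi-spherical inspirals with inclination below $26.6^\circ$ into the near-horizon region. Under stated scaling assumptions on the fluxes, we invert the Fisher matrix analytically as $a\to1$. The error on the anomalous quadrupole tends to zero as $(1-a)^{5/6}$. For an equatorial orbit it is $213\,(\mu/M)(1-a)^{5/6}/\rho_*$, where $\mu$ is the small mass and $\rho_*$ normalizes the near-horizon signal-to-noise ratio. This expression equals $2\times10^{-9}$ for $\mu=10M_\odot$, $M=10^7M_\odot$, $a=0.9999$ and $\rho_*=50$. The exponent is unchanged when all multipoles up to any fixed order $N$ are fitted together, and the coefficient grows only as $N^5$. For slightly tilted orbits, a second test that leaves the inspiral rate completely free has an error proportional to $(1-a)^{1/2}$.
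\end{abstract}

\maketitle

\section{Introduction}

A stellar-mass compact object (CO) of mass $\mu$ that spirals into a massive black hole (MBH) of mass $M$ completes of order $M/\mu$ orbits in the strong field. The phase of its gravitational waves is therefore very sensitive to the geometry. If that geometry is Kerr, its mass and current multipole moments obey \cite{Hansen}
\begin{equation}
M_\ell+iS_\ell=M(iS/M)^\ell ,
\end{equation}
where $S$ is the spin. The simplest test of this relation is a measurement of
\begin{equation}
q_2\equiv (Q+S^2/M)/M^3,\qquad Q\equiv M_2 .
\end{equation}

Ryan \cite{Ryan95,Ryan97} proposed such tests and estimated their accuracy for circular equatorial orbits. He also found that the accuracy falls quickly when more moments are fitted. Barack and Cutler \cite{BC} (BC) treated generic orbits with post-Newtonian (PN) ``kludge'' waveforms. At a signal-to-noise ratio (SNR) of 100 they obtained errors of $10^{-4}$--$10^{-2}$, with little dependence on spin. They ended every inspiral at the Schwarzschild last stable orbit (LSO), and they left the fit of several moments open.

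Babak {\it et al.} \cite{Babak} applied this model to source populations. Zi {\it et al.} \cite{Zi} showed that continuing it to the Kerr LSO restores a spin dependence, and reported errors at the level of $10^{-5}$. Moments that break the symmetries of Kerr have since been added \cite{FM,MS}. Speri {\it et al.} \cite{Speri} use relativistic Kerr waveforms and represent $q_2$ by a power-law correction to the flux. In all these forecasts the quadrupole enters through weak-field terms, which remain bounded at the LSO as $a\equiv S/M^2\to1$.

The true effect of the quadrupole is unbounded in that limit. We show that, for quasi-spherical orbits of moderate inclination, the statistical error obeys
\begin{equation}\label{headline}
\Delta q_2\propto \frac{\mu/M}{\rho_*}\,(1-a)^{5/6},
\end{equation}
where $\rho_*$ is an SNR normalization defined below. We derive the coefficient, with the masses, the spin and any fixed number of further multipoles fitted simultaneously.

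The reason for Eq.~(\ref{headline}) is simple. Put $x=r/M-1$. Around a nearly extremal hole, a vacuum quadrupole perturbation behaves as $q_2/x^3$, both at large radius and in the near-horizon region, or ``throat''. Stable orbits reach down to $x\sim(1-a)^{1/3}$. The dephasing there is of order $(M/\mu)q_2/x^3$, while the available SNR falls only as $x^{1/2}$. Hence $\Delta q_2\propto x^{5/2}$.

Several earlier results are close to ours. The near-horizon Kerr inspiral and its flux were found in Refs.~\cite{GPW,GHW}. Burke {\it et al.} \cite{Burke} showed that such an inspiral measures the {\it spin} very accurately, and that the sensitivity comes from the orbital kinematics rather than from the flux. We use the same idea for departures from Kerr, which they did not consider. Vigeland and Hughes \cite{VH} computed frequency shifts in bumpy spacetimes by the averaging method used here, and saw larger shifts at larger spin. Their rotating metrics are not vacuum solutions \cite{Vigeland}, while the quasi-Kerr metric of Ref.~\cite{GB} is a slow-rotation construction. Near-extremal holes are also known to amplify higher-derivative corrections at the horizon \cite{HKRS}. What is new here is the coupling of the asymptotic moments to near-horizon orbits, and the measurement accuracies that follow from it.

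\section{Near-horizon EMRI waveforms}

\subsection{Overview}

We work at leading (adiabatic) order in $\eta=\mu/M$ and at first order in the deviation from Kerr. We neglect the CO's spin. Orbits are quasi-spherical, meaning inclined but not eccentric, a property that radiation reaction preserves \cite{KO}. The conservative dynamics is derived from the vacuum equations. For the dissipative dynamics we need only scaling properties, which we state as assumptions in Sec.~\ref{evol}.

We set $G=c=M=1$, use Boyer--Lindquist coordinates, and write
\begin{equation}
\kappa^2=1-a^2,\quad x=r-1,\quad \Delta=x^2-\kappa^2,\quad z=\cos\theta,\quad s=\sin\theta,\quad \zeta=r-iaz,\quad \Sigma=\zeta\bar\zeta .
\end{equation}
A geodesic has specific energy $E$, axial angular momentum $L$ and Carter constant $K$. Define $U=E(r^2+a^2)-aL$ and $W=L/s-aEs$. In Mino time $\lambda$, which is proper time weighted by $1/\Sigma$,
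\begin{equation}\label{geo}
\begin{aligned}
(dr/d\lambda)^2&=U^2-\Delta(r^2+K), &\qquad u_\theta^2&=K-a^2z^2-W^2,\\
dt/d\lambda&=(r^2+a^2)U/\Delta+asW, & d\phi/d\lambda&=aU/\Delta+W/s .
\end{aligned}
\end{equation}
Angle brackets denote Mino-time averages. We write $\Upsilon_t=\langle dt/d\lambda\rangle$, and $\Upsilon_\theta$ for the polar Mino frequency. A spherical orbit is labelled by its azimuthal frequency $\Omega$ and its polar action $J=(2\pi)^{-1}\oint u_\theta\,d\theta$.

\subsection{Parameter space}\label{params}

We use the standard reconstruction theorem \cite{Chrz,KC,Wald}. If $\Psi$ solves the source-free Teukolsky equation of spin weight $-2$, then
\begin{multline}\label{CCK}
h_{\mu\nu}=2\,{\rm Re}\Big\{l_\mu l_\nu(\delta+\bar\alpha+3\beta-\tau)(\delta+4\beta+3\tau)\Psi+m_\mu m_\nu(D-\rho)(D+3\rho)\Psi\\
-l_{(\mu}m_{\nu)}\big[(D+\bar\rho-\rho)(\delta+4\beta+3\tau)+(\delta-\bar\alpha+3\beta-\bar\pi-\tau)(D+3\rho)\big]\Psi\Big\}
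\end{multline}
solves the linearized vacuum equations on Kerr. (See Ref.~\cite{KK} for a recent treatment of the stationary case.) The Newman--Penrose symbols refer to the Kinnersley tetrad and are used only in this paragraph. On stationary axisymmetric fields,
\[
D=\partial_r,\quad \delta=\frac{\partial_\theta}{\sqrt2\,\bar\zeta},\quad \rho=-\frac1\zeta,\quad \tau=-\delta\ln\zeta,\quad \bar\pi=\delta\ln\bar\zeta,\quad \beta=\frac{\cot\theta}{2\sqrt2\,\bar\zeta},\quad \bar\alpha=\bar\pi-\beta .
\]
Put ${\cal A}=l\cdot u=u_r-U/\Delta$, ${\cal B}=\sqrt2\,\bar\zeta\,m\cdot u=u_\theta+iW$ and ${\cal L}_j=\partial_\theta+j\cot\theta$. Substitution gives
\begin{multline}\label{huu}
\Sigma\,h_{\mu\nu}u^\mu u^\nu={\rm Re}\,\frac1{\bar\zeta}\Big\{{\cal A}^2\big(\zeta{\cal L}_1{\cal L}_2\Psi-2ias\,{\cal L}_2\Psi\big)+{\cal B}^2\big(\zeta\Psi_{rr}-2\Psi_r\big)\\
-2{\cal A}{\cal B}\Big[\zeta{\cal L}_2\Psi_r-{\cal L}_2\Psi-ias\Psi_r-\frac{\zeta}{\bar\zeta}\big({\cal L}_2\Psi-ias\Psi_r\big)\Big]\Big\}.
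\end{multline}

The separated solutions that decay at infinity are
\begin{equation}\label{modes}
\Psi=c_\ell R_\ell(r)\,s^2P_\ell''(z),\qquad R_\ell\propto\Delta^2Q_\ell''(x/\kappa),\qquad \ell\ge2,
\end{equation}
where $P_\ell$ and $Q_\ell$ are Legendre functions. We normalize them so that
\begin{equation}\label{Rell}
R_\ell=x^{1-\ell}\big[1+O(\kappa^2/x^2)\big].
\end{equation}
This one expansion holds both at infinity and on the stable orbits in the throat, where $\kappa^2/x^2=O(x)$. No unknown matching coefficient separates the two regions.

Let $n_\ell=(\ell-1)(\ell+2)$ and $d_\ell=\ell(\ell+1)n_\ell$. Legendre's equation gives
\begin{equation}\label{ident}
{\cal L}_2(s^2P_\ell'')=n_\ell\,sP_\ell',\qquad {\cal L}_1{\cal L}_2(s^2P_\ell'')=d_\ell P_\ell=n_\ell\,(2zP_\ell'-s^2P_\ell'').
\end{equation}
At large $r$, Eq.~(\ref{huu}) then yields
\begin{equation}
h_{tt}\simeq d_\ell\,{\rm Re}(c_\ell)\,\frac{P_\ell}{r^{\ell+1}},\qquad h_{t\phi}\simeq \frac{d_\ell}{\ell}\,{\rm Im}(c_\ell)\,\frac{s^2P_\ell'}{r^{\ell}} .
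\end{equation}
The multipole expansion has $h_{tt}\simeq2\,\delta M_\ell P_\ell/r^{\ell+1}$ and $h_{t\phi}\simeq-(2/\ell)\,\delta S_\ell\, s^2P_\ell'/r^\ell$. So mode $\ell$ leaves the moments of lower order unchanged, and $c_\ell=2(\delta M_\ell-i\,\delta S_\ell)/d_\ell$.

We keep the equatorially symmetric modes:
\begin{equation}
c_\ell=2q_\ell/d_\ell\quad(\ell\ {\rm even}),\qquad c_\ell=-2iq_\ell/d_\ell\quad(\ell\ {\rm odd}).
\end{equation}
Thus $q_2$ is the anomalous quadrupole, $q_3$ is the contribution of its mode to $S_3$, and so on. A mode also changes moments of higher order, but this map is triangular. Fitting $q_2,\dots,q_N$ therefore makes all of $M_2,S_3,M_4,\dots$ through order $N$ independent. It is convenient to denote a change of the Kerr spin by $q_1\equiv\delta a$.

The parameters are $q_1,\dots,q_N$ together with what we call the {\it regular} parameters: $M$, $\mu$, a reference time, the initial value of $J$, the constant phases and the sky position. Parameters that are redundant for equatorial orbits are dropped in that case. All derivatives are evaluated at Kerr.

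\subsection{Orbital evolution with arbitrary multipole moments}\label{evol}

{\it Kerr orbits in the throat.} Let $x\ll1$ and $\kappa^2=O(x^3)$. A spherical orbit satisfies $U=[\Delta(r^2+K)]^{1/2}$ and the $r$-derivative of this equation. Expanding both conditions gives
\begin{equation}\label{sph}
L=2E+O(x^2)=\sqrt{1+K}\,(1+\sigma)+O(x^2),\qquad \sigma=bx+\frac{\kappa^2}{2x^2},\qquad b=\frac{1-K}{1+K}.
\end{equation}
In the limit $x\to0$ we have $1+K=4E^2$, $b=(1-2E^2)/(2E^2)$, $W=E(1+z^2)/s$, and
\begin{equation}\label{polar}
(dz/d\lambda)^2=3E^2-1-6E^2z^2+(1-E^2)z^4 .
\end{equation}
From now on $E$ and $b$ denote these limiting values, which are functions of $J$. Stable orbits exist in the throat when $b>0$, that is, for $1/3\le E^2<1/2$. With the inclination defined by $\tan\iota=(3E^2-1)^{1/2}/(2E)$, this is the known range $\iota<\arctan\frac12=26.6^\circ$ \cite{Hod,CD}.

Equations (\ref{geo}) give $U/\Delta\simeq2E/x$, $\Upsilon_t\simeq4E/x$, and
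\begin{equation}\label{freq}
\Omega=\frac12-wx+O(x^2),\qquad \Omega_\theta=\frac{\Upsilon_\theta}{4E}\,x+O(x^2),\qquad w=\frac12\Big(1-\frac{\langle W^2\rangle}{L^2}\Big).
\end{equation}
Equation (\ref{polar}) implies $z^2<3-\sqrt8$, so $w>0$. At fixed $J$ the average change of $u_\theta^2$ vanishes, so that $\delta K=2\langle W^2\rangle\,\delta L/L$. Equation (\ref{sph}) gives $\delta K=2L\,\delta L-2L^2\sigma$. Together these show that $L$ exceeds its limiting value $L_*(J)$ by $E\sigma/w$. The LSO lies at the minimum of $\sigma$:
\begin{equation}
x_I=(\kappa^2/b)^{1/3}\simeq[2(1-a)/b]^{1/3}.
\end{equation}
Equatorial orbits have $E^2=1/3$, $b=1/2$ and $w=3/8$. Below we regard $x$ as the frequency variable $(\frac12-\Omega)/w(J)$, which changes none of the leading terms.

{\it Effect of the deformation.} By first-order canonical perturbation theory \cite{VH}, the energy at fixed actions changes by
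\begin{equation}\label{dH}
\delta H=-\frac{\langle\Sigma\,h_{\mu\nu}u^\mu u^\nu\rangle}{2\Upsilon_t}.
\end{equation}
The polar motion cannot drive the radial motion resonantly in the throat, where the radial frequency is much smaller than $\Omega_\theta$. The function $E-\Omega L$ has differential $-L\,d\Omega+\Omega_\theta\,dJ$, and its change at fixed $(\Omega,J)$ is also $\delta H$. Hence, at fixed $(\Omega,J)$,
\begin{equation}\label{legendre}
\delta L=-\partial_\Omega\,\delta H,\qquad \delta\Omega_\theta=\partial_J\,\delta H .
\end{equation}

These formulas hold at any spin. For a circular equatorial orbit, for example, Eqs.~(\ref{huu}) and (\ref{dH}) give
\begin{equation}\label{exact}
\delta H=\frac{q_2}{2\Upsilon_t}\Big[\frac{U^2}{\Delta^2}R_2+\frac{W^2}{4}\Big(R_2''-\frac2rR_2'\Big)\Big].
\end{equation}
At the LSO this rises from $0.005\,q_2$ for $a=0$ to $5.8\,q_2$ for $a=0.998$.

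In the throat we put $\zeta=1-iz$, ${\cal A}=-2E/x$ and $R_\ell=x^{1-\ell}$. Terms odd in $u_\theta$ average to zero, so we may replace ${\cal B}$ by $iW$ and ${\cal B}^2$ by $4E^2-\zeta\bar\zeta-2W^2$, with $W=E\zeta\bar\zeta/s$. The right-hand side of Eq.~(\ref{huu}) becomes $q_\ell X_\ell(z)/x^{\ell+1}$, up to relative corrections $O(x)$, where
\begin{multline}
q_\ell X_\ell={\rm Re}\,c_\ell\Big\{\frac{4E^2}{\bar\zeta}\Big[\zeta d_\ell P_\ell-2in_\ell s^2P_\ell'+(\ell-1)(\ell-2iz)s^2\zeta P_\ell''\Big]\\
-4iE^2(\ell-1)n_\ell\zeta^2P_\ell'-\ell(\ell-1)\zeta^2(s^2+2E^2\zeta\bar\zeta)P_\ell''\Big\}.
\end{multline}
By Eq.~(\ref{ident}) the square bracket equals $-2\bar\zeta\,[in_\ell P_\ell'+(\ell-1)s^2\zeta P_\ell'']$. So $X_\ell$ is a polynomial:
\begin{equation}\label{Xell}
q_\ell X_\ell=-(\ell-1)\,{\rm Re}\,c_\ell\Big\{4i(\ell+2)E^2\big[2+(\ell-1)\zeta^2\big]P_\ell'+\big[8E^2s^2\zeta+\ell s^2\zeta^2+2\ell E^2\zeta^3\bar\zeta\big]P_\ell''\Big\}.
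\end{equation}
In particular,
\begin{equation}\label{X2}
-X_2=E^2(3+6z^2-z^4)+\tfrac12(1-z^2)^2\ \ge\ \tfrac32 .
\end{equation}

It follows that $\delta H\simeq-q_\ell\langle X_\ell\rangle/(8Ex^\ell)$. Equation (\ref{legendre}) now gives
\begin{equation}\label{Lfull}
L(\Omega,J)=L_*(J)+\frac{Eb}{w}\Big[x+\frac{x_I^3}{2x^2}+\sum_{\ell=1}^N\frac{\beta_\ell q_\ell}{x^{\ell+1}}\Big]+O(x^2)+\sum_\ell O(q_\ell x^{-\ell}),
\end{equation}
with
\begin{equation}\label{beta}
\beta_1=-\frac1b,\qquad \beta_\ell=\frac{\ell\,\langle X_\ell\rangle}{4(1-2E^2)}\quad(\ell\ge2).
\end{equation}
The $\ell=1$ term follows from $\delta\kappa^2\simeq-2q_1$. The expansions are power series in $x$ and $\kappa^2/x^2$, so they can be differentiated term by term.

Equation (\ref{X2}) shows that $\beta_2\le-9/4$ at {\it every} allowed inclination. On the equator, Eq.~(\ref{Xell}) gives
\begin{equation}\label{betaeq}
\beta_\ell=\frac{\ell(5\ell+8)}{2(\ell+2)}P_\ell(0)\quad(\ell\ {\rm even}),\qquad \beta_\ell=-2P_\ell'(0)\quad(\ell\ {\rm odd}).
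\end{equation}
None of these vanishes. Since $\beta_\ell$ is analytic in $E$, it can vanish only at isolated inclinations.

{\it Radiation reaction and signal.} We write $\dot L=-\eta F_L$ and $\dot J=-\eta F_J$. With subscripts on $L$ denoting partial derivatives, and $F\equiv F_L-L_JF_J$, these equations become
\begin{equation}\label{evolve}
\frac{dt}{d\Omega}=-\frac{L_\Omega}{\eta F},\qquad \frac{dJ}{d\Omega}=\frac{F_JL_\Omega}{F}.
\end{equation}
This form is regular at the LSO.

The signal is a finite sum of harmonics with phases $\Phi_{mk}=m\Phi_\phi+k\Phi_\theta$, $m\ne0$, observed from a fixed initial frequency to the LSO. We average over the antenna pattern and, like BC, weight each harmonic by the noise at its instantaneous frequency. If $d\rho^2_{mk}$ is the squared SNR gained by a harmonic in time $dt$, the Fisher matrix is
\begin{equation}\label{fisher}
\Gamma_{ij}=\sum_{m,k}\int\partial_i\Phi_{mk}\,\partial_j\Phi_{mk}\;d\rho_{mk}^2 .
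\end{equation}
We have omitted amplitude derivatives. They add a positive semidefinite matrix, so omitting them can only increase the errors, which are $[(\Gamma^{-1})^{ii}]^{1/2}$.

We make four assumptions, each uniform as $a\to1$.
\begin{enumerate}
\item[(A1)] Outside the throat, the fluxes and amplitudes depend smoothly on the orbit and on the parameters.
\item[(A2)] In the Kerr throat, $F_L$, $F_J$ and their $J$-derivatives are $O(x)$, and $F/x\to f(J)>0$ as $x\to0$. The ratios $x^{-1}d\rho^2_{mk}/dt$ also tend to constants.
\item[(A3)] At fixed $(\Omega,J)$, the derivatives of $F_L/x$ and $F_J/x$ with respect to $q_\ell$ are $O(x^{-\ell-1})$.
\item[(A4)] If $q_1,\dots,q_N$ are known, the regular parameters are measurable: their Fisher matrix has a bounded inverse.
\end{enumerate}
For equatorial orbits, (A2) is the result of Refs.~\cite{GPW,GHW}, apart from small oscillations that we treat in Sec.~\ref{checks}. For inclined orbits it is the behavior expected from the scale symmetry of the throat. Assumption (A3) says that the fractional change in the flux is no larger in order of magnitude than the fractional change in the metric at the orbit. We have not derived it, since the flux also depends on the boundary condition at the central object. Section~\ref{checks} gives a test that does not need it.

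With $y=x/x_I$, Eqs.~(\ref{Lfull}) and (\ref{evolve}) give the Kerr inspiral at leading order:
\begin{equation}\label{inspiral}
\frac{dt}{dx}=-\frac{\tau}{x}\,(1-y^{-3}),\qquad \tau=\frac{Eb}{\eta wf}.
\end{equation}
On the equator this is the solution of Ref.~\cite{GHW}, with $\tau=0.451/\eta$. We define constants $\rho_{mk}$ and $\rho_*$ by
\begin{equation}\label{snr}
d\rho_{mk}^2\simeq\rho_{mk}^2\,x\,\frac{dt}{\tau}=\rho_{mk}^2\,(1-y^{-3})\,|dx|,\qquad \rho_*^2=\sum\rho_{mk}^2 .
\end{equation}
The signal emitted inside radius $x\gg x_I$ thus has SNR $\rho_*\sqrt x$. We also define
\begin{equation}
\nu_{mk}=-mw+\frac{k\Upsilon_\theta}{4E},\qquad \bar\nu^2=\frac{1}{\rho_*^2}\sum\rho_{mk}^2\nu_{mk}^2 .
\end{equation}
By Eq.~(\ref{freq}), $\nu_{mk}$ is the rate of change of the harmonic's frequency with $x$. Since $J$ changes by only $O(x)$ in the throat, all these constants may be evaluated at the final inclination.

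\section{Results}

We first obtain the measurement errors, then their dependence on the number of fitted moments, and finally check their robustness. All numbers below are evaluations of closed-form expressions.

\subsection{LISA's measurement accuracy for the quadrupole}

\noindent{\bf Theorem.} {\it Assume (A1)--(A4). Fix $N\ge2$ and a final inclination $\iota<\arctan\frac12$ at which $\beta_1,\dots,\beta_N$ are nonzero. Fit $q_1,\dots,q_N$ and all the regular parameters together. Then, as $a\to1$,}
\begin{equation}\label{main}
\Delta q_\ell=\frac{(\ell+2)\,[(G^{-1})_{\ell\ell}]^{1/2}}{|\beta_\ell|\,\bar\nu\,\tau\,\rho_*}\;x_I^{\,\ell+1/2}\,[1+o(1)],\qquad
G_{\ell\ell'}=\frac{3}{(\ell+\ell'+1)(\ell+\ell'+4)},
\end{equation}
{\it where $1\le\ell,\ell'\le N$. In particular $\Delta q_\ell\propto(1-a)^{(2\ell+1)/6}$. For $N=2$ no inclination in this range is excluded.}

\medskip
\noindent{\it Proof.} We begin with the phase derivatives. Vary $q_\ell$ with the initial data fixed, and let $\delta t$ and $\delta J$ be the changes at fixed $\Omega$. By (A1), on entering the throat they are $O(\tau q_\ell)$ and $O(q_\ell)$.

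Linearize the second of Eqs.~(\ref{evolve}). The coefficient of $\delta J$ is bounded, by (A2). The source is $O(q_\ell x^{-\ell-2})$, by Eq.~(\ref{Lfull}) and (A3). Gronwall's inequality gives $\delta J=O(q_\ell x^{-\ell-1})$.

Now linearize the first equation. The explicit change in $L_\Omega$ is of order $q_\ell x^{-\ell-2}$. The fractional change in $F$, and all terms containing $\delta J$, are $O(q_\ell x^{-\ell-1})$, which is smaller by one power of $x$. This is why the unknown flux correction drops out. We obtain
\begin{equation}\label{dt}
\frac{d\,\delta t}{dx}\simeq(\ell+1)\,\frac{\tau\beta_\ell q_\ell}{x^{\ell+3}},\qquad
\delta t\simeq-\frac{\ell+1}{\ell+2}\,\frac{\tau\beta_\ell q_\ell}{x^{\ell+2}} .
\end{equation}

Let $\omega=m\Omega+k\Omega_\theta$. The change in phase at fixed time obeys
\begin{equation}
\frac{d\,\delta\Phi_{mk}}{dx}=k\,\delta\Omega_\theta\,\frac{dt}{dx}-\frac{d\omega}{dx}\,\delta t ,
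\end{equation}
where $\delta\Omega_\theta$ is taken at fixed $\Omega$ and includes the effect of $\delta J$. By Eqs.~(\ref{freq}) and (\ref{legendre}), $\delta\Omega_\theta=O(q_\ell x^{-\ell})$. The first term is therefore smaller than $\delta t$ by one power of $x$. Integrating the second gives
\begin{equation}\label{dPhi}
\frac{\partial\Phi_{mk}}{\partial q_\ell}=-\frac{\tau}{x^{\ell+1}}\Big[\frac{\nu_{mk}\beta_\ell}{\ell+2}+o(1)\Big]\qquad(x\to0),
\end{equation}
uniformly down to the LSO.

The regular parameters behave differently. Changing $M$ or $\mu$ rescales time, and $t=O(\tau|\ln x|)$. Changing the initial $J$ gives $\delta J=O(1)$ and $\delta t=O(\tau|\ln x|)$, by the same linearized equations. The remaining parameters have bounded phase derivatives. After a rescaling that is independent of $a$, every regular phase derivative is thus $O(1+|\ln x|)$.

Measure $q_\ell$ in units of $(\ell+2)x_I^{\ell+1/2}/(\beta_\ell\bar\nu\tau\rho_*)$. Split $\Gamma$ into the block $\mathsf A$ of the $q_\ell$, the block $\mathsf D$ of the regular parameters, and the cross block $\mathsf B$. By Eqs.~(\ref{snr}) and (\ref{dPhi}), the integrand of $\mathsf A_{\ell\ell'}$ converges at each $y$ and is bounded by a constant times $y^{-\ell-\ell'-2}$. The region outside the throat contributes $O(x_I^{\ell+\ell'+1})$. Dominated convergence gives
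\begin{equation}\label{gram}
\mathsf A_{\ell\ell'}\to\int_1^\infty y^{-\ell-\ell'-2}(1-y^{-3})\,dy=G_{\ell\ell'} .
\end{equation}
This is a Gram matrix of independent functions, so it is positive definite. The cross block is at most of order
\begin{equation}
x_I^{\ell+1/2}\int_{x_I}^{1}x^{-\ell-1}(1+|\ln x|)\,dx=O\big(x_I^{1/2}|\ln x_I|\big),
\end{equation}
and $\mathsf D^{-1}$ is bounded by (A4). The covariance of the rescaled $q_\ell$, which is $(\mathsf A-\mathsf B\mathsf D^{-1}\mathsf B^T)^{-1}$, therefore tends to $G^{-1}$. The last statement of the theorem holds because $\beta_1$ and $\beta_2$ never vanish. \hfill$\square$

\medskip
Define $C_N=[(G^{-1})_{22}]^{1/2}$. For $N=2$ we have $G_{11}=1/6$, $G_{12}=3/28$ and $G_{22}=3/40$, so $C_2=\sqrt{490/3}=12.8$. For an equatorial orbit observed in the $m=2$ harmonic, $\beta_2=-9/4$, $\bar\nu=3/4$ and $x_I^3=4(1-a)$. Then
\begin{equation}\label{number}
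\Delta q_2\simeq 67\,\frac{\eta}{\rho_*}\,x_I^{5/2}\simeq213\,\frac{\eta}{\rho_*}\,(1-a)^{5/6}.
\end{equation}

Table~\ref{tab} evaluates this for $\mu=10M_\odot$, $M=10^7M_\odot$ and $\rho_*=50$. This normalization corresponds to an SNR of about 27 from $x<0.3$. According to the estimates of Ref.~\cite{GHW}, such a source has that SNR when seen face-on at roughly 2~Gpc, and $\tau\simeq0.7$~yr. The entries for $1-a\le10^{-4}$ are two to five orders of magnitude below the $10^{-5}$ level of earlier forecasts.

\begin{table}[htb]
\begin{tabular}{|c|c|c|c|c|}\hline
$1-a$ & $x_I$ & $\Delta q_2$, $N=2$ & $\Delta q_2$, $N=3$ & Bound for $N=2$, late signal only\\\hline
$2\times10^{-3}$ & 0.20 & $2.4\times10^{-8}$ & $1.3\times10^{-7}$ & --- \\
$10^{-4}$ & 0.074 & $2.0\times10^{-9}$ & $1.1\times10^{-8}$ & $9.3\times10^{-8}$\\
$10^{-5}$ & 0.034 & $2.9\times10^{-10}$ & $1.6\times10^{-9}$ & $1.4\times10^{-8}$\\
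$10^{-6}$ & 0.016 & $4.3\times10^{-11}$ & $2.3\times10^{-10}$ & $2.0\times10^{-9}$\\\hline
\end{tabular}
\caption{\label{tab}Leading-order errors on the anomalous quadrupole for an equatorial inspiral with $\eta=10^{-6}$ and $\rho_*=50$. The last column uses Eq.~(\ref{window}). The near-horizon expansion improves down the table, and the first row is only indicative.}
\end{table}

\subsection{Dependence on the number of fitted moments}

The theorem shows that freeing higher moments leaves the exponent $5/6$ unchanged. It also shows that the higher mode amplitudes $q_\ell$ are asymptotically measured {\it better} than $q_2$, the reverse of the PN ordering. It remains to find how $C_N$ grows.

Substituting $u=1/y$ in Eq.~(\ref{gram}) gives $G_{\ell\ell'}=\int_0^1u^{\ell+\ell'}(1-u^3)\,du$. Hence
\begin{equation}
C_N^2=\max_{\deg p\le N-1}\ \frac{p'(0)^2}{\int_0^1p(u)^2\,u^2(1-u^3)\,du}.
\end{equation}
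Let $T_N$ be the same maximum with $1-u^3$ replaced by $1-u$. The orthogonal polynomials for that weight are the Jacobi polynomials $P_j^{(2,1)}(1-2u)$. They have squared norm $(j+1)/[2(j+2)(j+3)]$, and slope $-j(j+1)(j+2)(j+4)/6$ at $u=0$. By the Cauchy--Schwarz inequality, $T_N$ is the sum of the squared slopes divided by the squared norms. Since $1-u\le1-u^3\le3(1-u)$,
\begin{equation}\label{growth}
\frac{T_N}{3}\le C_N^2\le T_N,\qquad T_N=\frac1{18}\sum_{j=1}^{N-1}j^2(j+1)(j+2)^3(j+3)(j+4)^2\sim\frac{N^{10}}{180}.
\end{equation}
So $C_N$ grows as $N^5$. Direct inversion gives $C_3=69.9$. This answers, for these orbits, the question of multi-moment fits raised at the end of BC. Note that the limit $a\to1$ is taken at fixed $N$; we make no claim about $N\to\infty$ at fixed spin.

\subsection{Checks and tests of robustness}\label{checks}

{\it Independent derivation of $X_2$.} Write the metric as
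\[
ds^2=-\frac{\varrho^2}{V}dt^2+V(d\phi-\varpi\,dt)^2+\frac{e^{2\gamma}}{V}(d\varrho^2+dZ^2).
\]
In the extremal throat, $\varrho=xs$, $Z=xz$, $V=4s^2/(1+z^2)$ and $\varpi=(1-x)/2$. The twist potential is $\chi=8z/(1+z^2)$, with $\partial_x\varpi=-s^2\partial_z\chi/V^2$. Ernst's equation says that $(V,\chi)$ is a harmonic map into the hyperbolic plane, and here its image lies on the geodesic $V^2+\chi^2=16$.

A displacement $n$ normal to that geodesic obeys $(\nabla^2-4/\varrho^2)n=0$ and leaves $\gamma$ unchanged at first order. The solution $n=n_0s^2/x^3$ gives
\[
\frac{\delta V}{V}=\frac{\delta\chi}{\chi}=\frac{n_0s^4}{(1+z^2)x^3},\qquad \delta\varpi=-\frac{n_0(1+3z^2)}{4x^2}.
\]
On a spherical orbit,
\[
\Sigma\,h_{\mu\nu}u^\mu u^\nu=(\Sigma+2W^2)\frac{\delta V}{V}-\frac{16E^2\,\delta\varpi}{x}=\frac{n_0}{x^3}\big[2E^2(3+6z^2-z^4)+s^4\big].
\]
With $n_0=-q_2/2$, this reproduces the whole dependence of Eq.~(\ref{X2}) on $z$ and $E$.

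There are two further checks. Equation (\ref{betaeq}), continued to $\ell=1$, gives $-2$, which is the value of $\beta_1$ found directly from Kerr geodesics. Also, if only the spin is fitted, the proof above gives $\Delta a\simeq22\,\eta(1-a)^{1/2}/\rho_*$. For our fiducial source at $1-a=10^{-6}$ this is $4\times10^{-10}$, comparable to the $\Delta a\sim10^{-10}$ found numerically in Ref.~\cite{Burke}.

{\it Oscillations in the flux.} Suppose that $F/x$ and the SNR density in (A2) merely lie between positive constants. Equation (\ref{dt}) then acquires a factor $g(y)$ that lies between positive constants and is the same for every $\ell$. The rescaled phase derivatives have second derivatives $g(y)\,y^{-\ell-3}$. Along any sequence $a\to1$, a subsequence of $g$ converges weakly to a function with the same bounds. The limiting phase derivatives are therefore still linearly independent. So $\mathsf A$ and $\mathsf A^{-1}$ stay bounded, and all the exponents in the theorem are unchanged.

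{\it Discarding the early signal.} The theorem lets the earlier inspiral determine the regular parameters, and its limit may be approached slowly. As a pessimistic alternative, keep only $1\le y\le(3/2)^6\simeq11.4$. Use one harmonic of the leading-order equatorial waveform, with $N=2$.

From Eq.~(\ref{inspiral}), $t={\rm const}-\tau(\ln y+\frac13y^{-3})$. The phase derivatives with respect to the constant phase, the reference time, $\mu$, $a$ and $M$ then span
\begin{equation}\label{span}
1,\quad y,\quad y\ln y,\quad y^{-2},\quad \ln y+\tfrac13y^{-3}.
\end{equation}
The constant $C_2$ is replaced by $C_{\rm late}$, the inverse of the distance from $y^{-3}$ to this span, in the norm $\|\psi\|^2=\int\psi^2(1-y^{-3})\,dy$.

We bound this distance with an explicit linear functional. For $j=0,\dots,5$, let $y_j=(3/2)^j$ and
\[
\psi_j=\frac92\int_1^{3/2}\psi(y_jv)\,(1-v^{-3})\,dv .
\]
The Cauchy--Schwarz inequality gives $(\sum e_j\psi_j)^2\le\frac92\|\psi\|^2\sum e_j^2/y_j$ for any coefficients $e_j$. Let $T$ be the shift $j\to j+1$. The operator $\Pi(T)=(T-1)(T-\frac32)^2(T-\frac49)$ annihilates the first four functions in (\ref{span}). For $\psi=y^{-3}$ we have $\psi_j=\frac{253}{540}(\frac8{27})^j$, and $\Pi$ returns the pair $(0.07077,\,0.02097)$. For the fifth function it returns $(0.07990,\,0.06330)$.

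Hence $(1-1.2622\,T)\,\Pi(T)$, with the ratio of the last pair as its coefficient, annihilates the whole span. It gives $0.04430$ on $y^{-3}$. Its coefficients are
\[
e_j=(1,\ -5.846,\ 12.813,\ -13.315,\ 6.610,\ -1.262),\qquad \tfrac92\textstyle\sum e_j^2/y_j=711.5 .
\]
Therefore
\begin{equation}\label{window}
C_{\rm late}\le\frac{\sqrt{711.5}}{0.04430}<603 .
\end{equation}
Within the leading-order model, discarding all the earlier data costs a factor of less than 48.

{\it A test that does not use the flux.} As Ryan observed \cite{Ryan95}, the relation between $\Omega_\theta$ and $\Omega$ for a slightly tilted orbit depends only on the geometry. We now work to leading order in $\iota$ and let the template's $\Omega(t)$ be an arbitrary function. The $k=0$ harmonics are stronger than the $k=\pm1$ sidebands by a factor of order $1/\iota$, so they fix $\Omega(t)$ with comparatively negligible error. The drift of $J$ affects $\Omega_\theta$ only at order $\iota^2$. The sideband phases then depend only on $M$, $q_1$, $q_2$ and constants.

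Put $\epsilon=3E^2-1$. For small $\epsilon$, Eq.~(\ref{polar}) is a harmonic oscillator with $J=\epsilon/(2\sqrt2)$ and $\langle z^2\rangle=\epsilon/4$. To first order in $\epsilon$,
\[
E=\frac{1+\epsilon/2}{\sqrt3},\qquad w=\frac38\Big(1-\frac\epsilon4\Big),\qquad -\langle X_2\rangle=\frac32\Big(1+\frac{5\epsilon}6\Big).
\]
We have $\delta H\simeq q_1E/x-q_2\langle X_2\rangle/(8Ex^2)$, with $x=(\frac12-\Omega)/w$. Equation (\ref{legendre}) then gives
\begin{equation}
\delta\Omega_\theta\simeq\frac{q_1}{\sqrt6\,x}-\frac{\sqrt6\,q_2}{16\,x^2}.
\end{equation}
The first term agrees with the exact Kerr frequency, for which $\Omega_\theta^2\simeq\frac38x^2-\frac14\kappa^2$. Integrating along the true inspiral (\ref{inspiral}),
\begin{equation}
\delta\Phi_\theta\simeq\frac{\tau q_1}{\sqrt6\,x_I}\Big(\frac1y-\frac1{4y^4}\Big)-\frac{\sqrt6\,\tau q_2}{16\,x_I^2}\Big(\frac1{2y^2}-\frac1{5y^5}\Big).
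\end{equation}

The two functions of $y$ have Gram matrix $G_{11}=783/1120$, $G_{12}=2241/17600$, $G_{22}=19/600$, so that $G_{22}-G_{12}^2/G_{11}=0.00848$. The mass and the constant phases decouple as in the theorem, with the cross block now $O(x_I^{1/2}\ln^2x_I)$. Let $\rho_s^2=\sum_m(\rho_{m,1}^2+\rho_{m,-1}^2)$ normalize the sideband SNR. Then
\begin{equation}\label{free}
\Delta q_2\simeq\frac{71\,x_I^{3/2}}{\tau\rho_s}\simeq315\,\frac{\eta}{\rho_s}\,(1-a)^{1/2}.
\end{equation}
This is $3\times10^{-6}/\rho_s$ for $\eta=10^{-6}$ and $a=0.9999$. The error still vanishes in the extremal limit, although no model of the anomalous flux has been used.

\section{Conclusions and Discussion}

The accuracy of the EMRI quadrupole test depends strongly on spin once the strong-field form of the deformation is taken into account. For quasi-spherical inspirals with $\iota<26.6^\circ$, the error vanishes as $(1-a)^{5/6}$, with the coefficient given in Eq.~(\ref{main}). The exponent survives the fitting of any fixed number of higher moments. For slightly tilted orbits, the exponent is $1/2$ if the inspiral rate is left entirely free.

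The improvement applies to a restricted class of sources. We have not treated eccentric orbits, and we do not improve the forecasts for moderate spins or large inclinations. Spins above the thin-disk limit $a\simeq0.998$ \cite{Thorne} may be rare or absent. At that limit $x_I\simeq0.2$, so a reliable number needs a numerical calculation. Equations (\ref{huu})--(\ref{modes}) and (\ref{dH}) supply its conservative part, and methods such as that of Ref.~\cite{LaHaye} may supply the flux and test (A3).

The errors are statistical and are computed in the adiabatic approximation. They require $\eta\ll\kappa$, so that the transition to plunge is short \cite{CFJ}, and $\rho_*^2x_I\gg1$, so that the Fisher matrix is meaningful. The corresponding condition for Eq.~(\ref{free}) is $\rho_s^2x_I\gg1$. Reaching these accuracies in practice will also need post-adiabatic Kerr templates.

Finally, the gain concerns the multipole moments. The fractional distortion of the metric at the LSO, $q_2/x_I^3$, is measured only to about $\eta/(\rho_*\sqrt{x_I})$, up to a numerical factor. The vacuum equations convert this local measurement into a far tighter statement about $Q$. An object whose moments are already forced toward their Kerr values by its compactness \cite{RPE} is not made correspondingly easier to detect. For a rapidly rotating primary, however, the relation $Q=-S^2/M$ itself can be tested much more sharply than PN forecasts suggest.

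\end{document}
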